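\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\Ud}{\mathcal U_d}
\newcommand{\Ot}{\widetilde O}
\newcommand{\eps}{\epsilon}
\newcommand{\LSA}{\textsc{lsa}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Add}{\mathrm{Add}}

\title{A Dichotomy for Structured Linear Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kyng and Zhang proved that three slight generalizations of graph Laplacians are as hard as general sparse linear systems. We find the dividing line. Fix any family of positive semidefinite local terms of bounded arity and dimension. Then either the polynomially conditioned systems built from it can be solved in truly subquadratic time, or they are complete for sparse linear systems at infinitely many input sizes. A three-terminal quantity decides which. We also show that ``truly subquadratic'' cannot be replaced by ``nearly linear'', even for finite families, unless general sparse systems have a truly subquadratic solver.
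\end{abstract}

\section{Introduction}

We classify the families of local constraints whose least squares problems are as hard as general linear systems. We give a condition that implies hardness, and we prove that every family failing it can be solved polynomially faster than the worst-case bound for Conjugate Gradient.

Conjugate Gradient solves a system with $s$ nonzeros in $O(s^2)$ arithmetic operations. After work of Peng and Vempala~\cite{PV21}, Kelner~\cite{Kel26} nearly matched this bound in bit operations for polynomially conditioned inputs. No algorithm using $O(s^{2-\delta})$ operations is known for such inputs. Some structured systems are much easier. Graph Laplacians~\cite{ST14}, symmetric M-matrices~\cite{DS08} and connection Laplacians~\cite{KLPSS16} all have nearly-linear time solvers.

Kyng and Zhang~\cite{KZ17} showed that this list cannot grow much without a breakthrough. A solver with running time $\Ot(s^a)$ for 2-commodity Laplacians, 2D truss stiffness matrices or total variation matrices gives one for all polynomially bounded and conditioned integer systems. Similar completeness theorems are now known for Laplacians of simplicial complexes~\cite{DKPZ22} and for Maxwell's equations~\cite{Aug26}. Linear systems have also become a source of fine-grained lower bounds~\cite{KWZ20,BV21}. The completeness theorems treat one class at a time. They do not say what makes a class hard, or what can be done for a class that has no such reduction.

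\subsection{Our Results}

The following theorem is stated formally as Theorem~\ref{thm:main}.

\begin{theorem}[Dichotomy (Informal)]
Let $\F$ be any family of positive semidefinite local terms of bounded arity and dimension. If $\F$ has small gadgets of large gain, then systems built from $\F$ are complete for sparse linear systems at infinitely many sizes. Otherwise, for every $C$ there is a $\delta>0$ such that all such systems with $N$ terms and condition number at most $N^C$ can be solved in time $O(N^{2-\delta}\log(2/\eps))$.
\end{theorem}

\textbf{The hardness criterion is necessary and sufficient.}
The theorem is unconditional, and the family may be infinite and have arbitrary real coefficients. If general sparse systems need quadratic time, the two alternatives exclude each other, and the theorem identifies exactly the complete families. The completeness of 2-commodity Laplacians is the case of a gadget with three edges.

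\textbf{There are families of intermediate complexity.}
The results of~\cite{KZ17} suggest a stronger statement: that every finite family is either solvable in nearly-linear time or complete. We show that this statement would give a truly subquadratic solver for general sparse systems. The obstruction is a connection Laplacian with shears in place of rotations (Theorem~\ref{thm:mid}).

\textbf{What we do not prove.}
We do not characterize the families with nearly-linear time solvers. Our saving $\delta$ depends on $C$ and $\F$ and is not explicit. We count exact arithmetic operations and claim no bound on bit complexity. The reduction takes the gadget as advice, and applies at those sizes for which a gadget exists. For arbitrary families this restriction on sizes cannot be removed (Section~\ref{sec:sizes}). Classes with global geometric restrictions, such as trusses, are outside our framework.

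\subsection{Families of Local Terms}

Fix integers $d$ and $h$. A \emph{type} is a positive semidefinite quadratic form on $(\R^d)^j$ for some $j\le h$. A \emph{family} is any set of types.

\begin{definition}[$\F$-system]
Give each vertex $a\in\{1,\dots,n\}$ a variable $x_a\in\R^d$, and put $x_0=0$. An \emph{$\F$-system} is a positive definite form given as a sum of terms
\[
w\,Q(x_{a_1},\dots,x_{a_j})\qquad\text{or}\qquad w\norm{x_a}^2 ,
\]
where $w>0$, $Q\in\F$, and $a_1,\dots,a_j\in\{0,\dots,n\}$ need not be distinct. Its \emph{size} is the number of terms. To \emph{ground} a vertex is to set its variable to zero.
\end{definition}

The graph-structured block matrices of~\cite{KZ17} use types $\norm{Sx-Tx'}^2$. For Laplacians and 2-commodity Laplacians, $\norm{x_a}^2$ is a sum of edges to vertex $0$, and fixing $x_0=0$ only removes the invariance under translation.

For a positive definite form $G$ and a vertex set $T$, the \emph{Schur complement} $G_T(x_T)$ is the minimum of $G$ over the variables outside $T$.

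\begin{definition}[Gain]
Let $a,b,c$ be distinct vertices of an $\F$-system $G$, and let $Q=G_{\{a,b,c\}}$. Put
\[
Q_\wedge(x)=Q(x,0,0),\qquad Q_\vee(x)=\min_y Q(x,y,0)+\min_z Q(x,0,z).
\]
A choice of $a,b,c$ and $e\ne0$ is a \emph{witness of gain} $Q_\wedge(e)/Q_\vee(e)$. The \emph{gain} of $G$ is the largest gain of a witness.
\end{definition}

So the gain is large when $b$ and $c$ together hold $a$ much more stiffly than either does alone.

\begin{definition}[Wild and tame]
A family $\F$ is \emph{wild} if there is a sequence of $\F$-systems with gains $\Delta\to\infty$, sizes $\Delta^{o(1)}$ and condition numbers $\Delta^{O(1)}$. Otherwise it is \emph{tame}.
\end{definition}

\subsection{Our Proof: Discussion and an Example}

Write $x_a=(u_a,v_a)$, and consider the 2-commodity star
\[
(u_a-u_m)^2+(v_m-v_b)^2+(u_m-v_m-u_c+v_c)^2
\]
with $x_a=(1,0)$. If $b$ and $c$ are both grounded, its value is at least $1/3$. If only one is grounded, its value can be zero. Adding $\mu\norm{x}^2$ gives a system of constant size with gain $\Omega(1/\mu)$ and condition number $O(1/\mu)$, so this family is wild. In general, three copies of a system of large gain form an adder, and adders can express any linear system. This part of the proof follows the plan of~\cite{KZ17}. Schur complement gadgets also appear in the synthesis of spring networks~\cite{GMO11}.

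Most of the work is the algorithm for tame families. Tameness implies that a small system, seen from a few terminals, is approximately determined by what pairs of terminals see. This is a quantitative analogue of the Baker--Pixley theorem~\cite{BP75}. The overall statement is modeled on the dichotomy for constraint satisfaction~\cite{Bul17,Zhu17}.

For a Laplacian, one can cut a maximum weight spanning tree into pieces of about $k$ vertices and keep one coarse vertex per piece, much as in Madry's $j$-trees~\cite{Mad10}. This gives a preconditioner with about $N/k$ large outlying eigenvalues. As Spielman and Woo~\cite{SW09} exploited, each such eigenvalue costs Conjugate Gradient only one iteration.

A general family has no such tree, since an edge may be heavy in some directions and light in others. We instead measure the \emph{rank} of a vertex, which is the number of directions in which its edges matter. By making few vertices coarse, we break the edges of full rank into small components. We subdivide every other edge by a vertex of lower rank, and we eliminate the small components. After $d$ rounds only the coarse vertices matter.

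\section{Preliminaries}

We identify quadratic forms with symmetric matrices and write $\le$ for the semidefinite order. We often use $Q(v_1+\dots+v_j)\le j\sum_iQ(v_i)$ for $Q\ge0$. If $G>0$, $Q\ge0$ and $Q\not\le G$, then $\det(G+Q)>2\det G$.

Time means the number of real RAM operations, including square roots. A \emph{linear circuit} has gates that output a fixed linear combination of two earlier values. Reversing a circuit for a matrix $R$ gives a circuit for $R^\top$ whose size is linear in the numbers of gates, inputs and outputs.

\subsection{Approximate Solutions}

To solve a positive definite system $Lx=b$ to accuracy $\eps$ is to find $x$ with $\norm{x-L^{-1}b}_L\le\eps\norm{L^{-1}b}_L$. We write $\kappa(L)$ for the condition number.

For general systems we use the problem \LSA{} of~\cite{KZ17}. The input is an integer matrix $A$ without zero rows or columns, a vector $c$, and $\eps\in(0,1)$. The goal is an $x$ with $\norm{Ax-\Pi_Ac}\le\eps\norm{\Pi_Ac}$, where $\Pi_A$ is the orthogonal projection onto the image of $A$. The instance has \emph{parameters} $(s,U,K)$ if $A$ has at most $s$ nonzeros, its entries are at most $U$ in absolute value, and its nonzero singular values are within a factor $K$ of each other.

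\begin{fact}[{\cite{AL86}; see \cite[Theorem 2.5]{SW09}}]\label{fact:cg}
Let $L,P>0$. Suppose all eigenvalues of $P^{-1}L$ are at least $\alpha$, and all but $q$ are at most $\beta$. Then Conjugate Gradient preconditioned by $P$ reaches accuracy $\eps$ in $q+O(\sqrt{\beta/\alpha}\,\log(2/\eps))$ iterations.
\end{fact}

\subsection{A Hardness Hypothesis}

The following hypothesis is used only to interpret our theorems. It says that the exponent of Conjugate Gradient is optimal at all large sizes. Related hypotheses appear in~\cite{KWZ20}.

\begin{hypothesis}\label{hyp}
There is a $C$ such that, for every $\delta>0$, no randomized algorithm with $s^{o(1)}$ reals of advice solves \LSA{} with parameters $(s,s^C,s^C)$ and $\eps=1/2$ in time $O(s^{2-\delta})$ for infinitely many $s$.
\end{hypothesis}

\section{Main Results}

\begin{theorem}\label{thm:main}
Let $\F$ be any family.
\begin{enumerate}
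\item Suppose $\F$ is tame. For every $C$ there are a $\delta>0$ and a deterministic algorithm that solves every $\F$-system of size $N$ and condition number at most $N^C$ to accuracy $\eps$ in time $O(N^{2-\delta}\log(2/\eps))$.
\item Suppose $\F$ is wild. For every $C$ there are infinitely many $s$ for which \LSA{} with parameters $(s,s^C,s^C)$ reduces to $O(\log(2/\eps))$ constant-accuracy solves in one $\F$-system of size $s^{1+o(1)}$ and condition number $s^{O(1)}$. The reduction takes time $s^{1+o(1)}\log(2/\eps)$, and uses $s^{o(1)}$ reals of advice that depend only on $s$.
\end{enumerate}
\end{theorem}

\begin{corollary}
Under Hypothesis~\ref{hyp}, the conclusion of part 1 holds if and only if $\F$ is tame, and the conclusion of part 2 holds if and only if $\F$ is wild.
\end{corollary}

\begin{proof}
The two conclusions together contradict the hypothesis.
\end{proof}

For $d\ge2$, let $\Ud$ consist of the $d$ types $\norm{x-Mx'}^2$, where $M=I$ or $M=I+e_ie_{i+1}^\top$ for some $i<d$.

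\begin{theorem}\label{thm:mid}
Every $\Ud$ is tame. Suppose that polynomially conditioned $\Ud$-systems can be solved to constant accuracy in time $O(N^a)$, where $a\ge1$. Then for every $C\ge1$, \LSA{} with parameters $(s,s^C,s^C)$ can be solved in time $\Ot(s^{a(1+c_1C/d)}\log(2/\eps))$. Here $c_1$ is an absolute constant, and the algorithm works for all $s$ without advice.
\end{theorem}

Suppose some $\Ud$ were complete, or infinitely many $\Ud$ were solvable in time $N^{1+o(1)}$. In either case, general sparse systems would have a truly subquadratic solver for every $C$. Under Hypothesis~\ref{hyp}, the optimal exponent for $\Ud$ is below $2$ for each polynomial bound on the condition number, while the supremum of these exponents is at least $2-O(1/d)$.

Theorem~\ref{thm:main} follows from two lemmas.

\begin{lemma}\label{lem:reduce}
There is an absolute constant $c_0$ with the following property. Suppose we are given an $\F$-system $G$ of size $g$, a witness of gain $\Delta\ge(2sUK)^{c_0}$, and the associated forms $Q_\wedge,Q_\vee$. Then \LSA{} with parameters $(s,U,K)$ reduces to $O(\log(2/\eps))$ constant-accuracy solves in one $\F$-system of size $O(gs\log(2U))$ and condition number $\kappa(G)^{O(1)}$. The additional time per solve is $O(gs\log(2U))$.
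\end{lemma}

The 2-commodity star exists for every $\mu$. So for that family the lemma applies to all $s$, and recovers the completeness theorem of~\cite{KZ17} with real weights.

\begin{lemma}\label{lem:precond}
Let $\F$ be tame and fix $C$. There is a deterministic algorithm that takes an $\F$-system $L$ of size $N$ with $\kappa(L)\le N^C$, and an integer $k\ge2$, and behaves as follows along any sequence of inputs with $N\to\infty$ and $k=N^{o(1)}$. In time $N^{1+o(1)}$ it outputs a linear circuit of size $\Ot(N)$ for a matrix $R$. All eigenvalues of $RR^\top L$ are at least $N^{-o(1)}$, and all but $\Ot(N/k)$ are at most $N^{1+o(1)}$. The powers of $\log N$ hidden by $\Ot$ depend only on $C,d,h$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For part 2, apply Lemma~\ref{lem:reduce} to each system in a sequence showing that $\F$ is wild. Take $s$ to be the largest integer with $(2s^{2C+1})^{c_0}\le\Delta$.

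For part 1, run the algorithm of Lemma~\ref{lem:precond} with $k=\lceil N^\gamma\rceil$. Call the run successful if it takes time at most $N^{3/2}$, the circuit has size at most $N^{1+\gamma/4}$, all eigenvalues are at least $N^{-0.1}$, and all but $N^{1-\gamma/2}$ are at most $N^{1.1}$.

For some $\gamma\in(0,1/2]$, every run with $N$ large enough is successful. Otherwise, for each $i\ge2$ choose an unsuccessful input with $\gamma=1/i$ and $\log N\ge i^2$. Along this sequence $k=N^{o(1)}$, and $N^\gamma\ge e^{\sqrt{\log N}}$ outgrows every power of $\log N$. This contradicts Lemma~\ref{lem:precond}.

For this $\gamma$, Fact~\ref{fact:cg} with $P^{-1}=RR^\top$ gives $N^{1-\gamma/2}+O(N^{0.6}\log(2/\eps))$ iterations. Each costs $O(N^{1+\gamma/4})$, so we can take $\delta=\gamma/4$.
\end{proof}

\subsection{Outline of Remaining Sections}

Section~\ref{sec:reduce} proves Lemma~\ref{lem:reduce}. Section~\ref{sec:local} develops tools for tame families. Section~\ref{sec:small} uses them to eliminate vertices from small systems, and Section~\ref{sec:large} proves Lemma~\ref{lem:precond}. Section~\ref{sec:limits} proves Theorem~\ref{thm:mid} and explains the restriction to infinitely many sizes.

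\section{Reducing General Linear Systems to Systems of Large Gain}\label{sec:reduce}

\subsection{An Adder}

Scale the witness $e$ so that $Q_\vee(e)=1$ and $Q_\wedge(e)=\Delta$. Put $\phi(x)=e^\top Q_\wedge x/\Delta$. Then $\phi(e)=1$, and $Q_\wedge(x)\ge\Delta\phi(x)^2$ by Cauchy--Schwarz. Three copies of $G$ realize the Schur complement
\[
\Add(x,x',x'')=\min_{y,z}\ Q(x,y,z)+Q(x',y,0)+Q(x'',0,z).
\]

\begin{claim}\label{clm:add}
We have $\Add(x,x',x'')\ge\frac{\Delta}{3}\phi(x-x'-x'')^2$ and $\Add((\alpha+\beta)e,\alpha e,\beta e)\le3(\alpha^2+\beta^2)$.
\end{claim}

\begin{proof}
The first bound follows from $(x-x'-x'',0,0)=(x,y,z)-(x',y,0)-(x'',0,z)$. For the second, let $y^*,z^*$ attain the minima in $Q_\vee(e)$, and take $y=\alpha y^*$ and $z=\beta z^*$. The argument of the first copy of $Q$ is then the sum of the other two arguments.
\end{proof}

\subsection{Putting it All Together}

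\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
By doubling and adding, $A\xi$ can be computed from $\xi$ in $p=O(s\log(2U))$ additions and subtractions, with the constant $0$ available. Each step is an equation $y=y'+y''$ among three values. There is a $\Gamma=(2sU)^{O(1)}$ with two properties. In an exact evaluation, every value is at most $\Gamma\norm\xi$ in absolute value. For arbitrary values with inputs $\xi$ and vector of residuals $\rho$, the outputs satisfy $\norm{y_{\rm out}-A\xi}\le\Gamma\norm\rho$.

Create a vertex for each value, using vertex $0$ for the constant. Let $\lambda=1/(4K^2)$. Let $L$ be the $\F$-system that realizes
\[
\Gamma^2\sum_{\text{steps}}\Add(x,x',x'')+\sum_{\text{outputs }i}Q_\wedge(x_i)+\lambda\sum_{\text{inputs }j}Q_\wedge(x_j).
\]
It consists of $O(p)$ copies of $G$, with some vertices grounded or identified, and with weights in $[\lambda,\Gamma^2]$. Since $\kappa(G)\ge\Delta$, it has the stated size and condition number.

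Let $\Psi x=(\phi(x_j))_j$, where $j$ ranges over the inputs. Put $M=A^\top A+\lambda I$ and $\widehat M(\xi)=\min\{L(x):\Psi x=\xi\}$. Applying $\phi$ at every value and using Claim~\ref{clm:add}, we get
\[
L(x)\ge\Delta\bigl(\Gamma^2\norm\rho^2/3+\norm{y_{\rm out}}^2+\lambda\norm\xi^2\bigr)\ge\Delta M(\xi)/6 .
\]
Conversely, give each vertex its exact value times $e$. This shows
\[
\widehat M(\xi)\le6p\Gamma^4\norm\xi^2+\Delta M(\xi)\le2\Delta M(\xi)
\]
when $c_0$ is large enough.

We have $\widehat M^{-1}=\Psi L^{-1}\Psi^\top$ and $\norm{\Psi x}_{\widehat M}\le\norm x_L$. So a solve in $L$ with right-hand side $\Psi^\top r$ gives a solve of $\widehat M\xi=r$ to the same accuracy. With a small enough constant accuracy, $O(1)$ steps of preconditioned Richardson iteration then solve a system in $M$ to accuracy $1/4$.

Given a current iterate $x$ for \LSA, let $f=A^\dagger c-A^\dagger Ax$, so that $Af=\Pi_Ac-Ax$. Let $u=M^{-1}A^\top(c-Ax)=M^{-1}A^\top Af$. The nonzero singular values of $A$ are at least $1/K$, so $\norm{A(u-f)}\le\norm{Af}/4$. Also $\norm u_M\le\norm{Af}$. Hence adding a $1/4$-accurate approximation of $u$ to $x$ halves $\norm{Ax-\Pi_Ac}$. Start from $x=0$ and repeat $O(\log(2/\eps))$ times.
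\end{proof}

\section{Local Structure of Tame Families}\label{sec:local}

In Sections~\ref{sec:local}--\ref{sec:large}, $\F$ is tame and we work along a sequence of inputs as in Lemma~\ref{lem:precond}. After rescaling by the trace and increasing $C$, we may assume $I\le L\le N^CI$.

A quantity is \emph{small} if it is at most $N^{o(1)}$, and $B\lesssim B'$ means $B\le N^{o(1)}B'$. These bounds are uniform over the vertices, terms and subsystems of one input, and we chain only a bounded number of them. Hidden constants and powers of $\log N$ depend only on $C,d,h$ and a fixed exponent $\eta>0$.

We use tameness in the following form: \emph{an $\F$-system of small size and condition number $N^{O(1)}$ has small gain.} Indeed, a subsequence with gain at least $N^\theta$, for a fixed $\theta>0$, would show that $\F$ is wild.

\subsection{Admissible Terms}

A form on one or two vertices is an \emph{admissible term} if it is $\lesssim N^CI$ and is a Schur complement of an $\F$-system of small size with eigenvalues between $N^{-O(1)}$ and $N^{O(1)}$. An \emph{edge} is a term on two vertices. A \emph{small system} is a sum of a small number of admissible terms.

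Gluing the underlying $\F$-systems shows that a small system is itself a Schur complement of such an $\F$-system. So its Schur complements on one or two vertices are admissible. Admissibility is also preserved by grounding one end of an edge, and by scaling by a factor between $N^{-O(1)}$ and $1$. The algorithm stores only the matrices of the terms, never the underlying systems.

\begin{lemma}[Pairs]\label{lem:pairs}
Let $G$ be a small system, or an $\F$-system of small size and condition number $N^{O(1)}$. If $|T|=O(1)$, then $G_T\lesssim\sum_{J\subseteq T,\ |J|\le2}G_J$.
\end{lemma}

\begin{proof}
We may assume that $G$ is an $\F$-system and $|T|\ge3$. Fix distinct $a,b,c\in T$ and a vector $x_T$. For $i\in\{a,b,c\}$, let $x^i$ minimize $G$ among the vectors that agree with $x_T$ on $T\setminus\{i\}$. Put $\sigma=\sum_iG(x^i)=\sum_iG_{T\setminus\{i\}}(x_T)$ and $e=x_a-x^a_a$.

Ground $T\setminus\{a,b,c\}$. The resulting $\F$-system has small gain $\Delta$. The vectors $x^b-x^a$ and $x^c-x^a$ show that $Q_\vee(e)\le4\sigma$ in it. So there is a vector $v$ that equals $e$ at $a$, vanishes on $T\setminus\{a\}$, and has $G(v)\le4\Delta\sigma$. Since $x^a+v$ extends $x_T$, we get $G_T(x_T)\le(2+8\Delta)\sigma$. Now use induction on $|T|$.
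\end{proof}

\begin{lemma}[Stars]\label{lem:star}
Let $S=\sum_iS_i$, where each $S_i\ge0$ depends on a vertex $\rho$ and at most two other vertices, and $S(x_\rho,0)$ is positive definite. Let $S'=\min_{x_\rho}S$. Then $S'\le(2+2d^2)\sum_iS_i'$, for forms $0\le S_i'\le2S'$ that each depend on at most $2d+2$ vertices.
\end{lemma}

\begin{proof}
Write each $S_i(\cdot,0)$ as a sum of $d$ squares of linear functionals. Among all these functionals choose $d$ with the largest absolute determinant. By Cramer's rule, every other one is a combination of them with coefficients in $[-1,1]$. Let $S_*$ be the sum of the at most $d$ forms $S_i$ that supplied a chosen functional. Then $S_i(\cdot,0)\le d^2S_*(\cdot,0)$ for all $i$.

Put $S_i'=\min_{x_\rho}(S_*+S_i)$. Fix the variables other than $x_\rho$. Let $p$ minimize $S_*$, and let $p_i$ minimize $S_*+S_i$. Then $S_*(p-p_i,0)=S_*(p_i)-S_*(p)\le S_i'$. Hence $S_i(p)\le2S_i(p_i)+2S_i(p-p_i,0)\le(2+2d^2)S_i'$. Sum over $i$.
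\end{proof}

\begin{lemma}[Thinning]\label{lem:thin}
From a small system $B$ on $t$ vertices we can select, in polynomial time, $O(t\log N)$ terms whose sum is $\gtrsim B$.
\end{lemma}

\begin{proof}
Select one term at each vertex, so that the sum is at least $N^{-O(1)}I$. Then select every term that is not at most the current sum. Each such term doubles the determinant, which never exceeds $N^{O(t)}$.
\end{proof}

\subsection{Rank, Tight Edges and Clones}

Let $B$ be a sum of admissible terms, and let $F$ be a set of its vertices. An edge is \emph{inner} if both its ends are in $F$. Let $H_a$ be the diagonal block of $B$ at $a$, that is, the form obtained by grounding every other vertex.

\begin{definition}[Rank]
Let $U_a>0$ be a form on $\R^d$ for each $a\in F$. The set $F$ has \emph{rank at most $r$} relative to these forms if for each $a\in F$ we are given a subspace $Z_a$ of codimension $r$ on which $H_a\lesssim U_a$.
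\end{definition}

Every set has rank at most $d$. Let $W_a$ be the $U_a$-orthogonal complement of $Z_a$, and write $x_a=w_a+z_a$ accordingly. For an inner edge $Q$ on $a,b$, let $Q^W$ be the restriction of $Q+U_a+U_b$ to $W_a\times W_b$. Since $Q(z_a,z_b)\lesssim U_a(z_a)+U_b(z_b)$, we have
\begin{equation}\label{eq:project}
Q^W(w_a,w_b)\lesssim Q(x_a,x_b)+U_a(x_a)+U_b(x_b).
\end{equation}

Suppose we are also given $\Lambda\ge1$ and forms $V_a>0$ on the spaces $W_a$. The edge is \emph{tight} if $Q^W(\cdot,0)\ge\Lambda V_a$ and $Q^W(0,\cdot)\ge\Lambda V_b$. Otherwise it is \emph{loose}. Then at one end, say $a$, we can compute a \emph{weak vector} $v\in W_a$ with $Q(v,0)<\Lambda V_a(v)$.

To \emph{subdivide} a loose edge, create a new vertex $y$, called a \emph{clone} of that end $a$. Replace $Q$ by the two admissible edges
\[
Q'(x_a,y)+Q(y,x_b),\qquad\text{where}\quad Q'(x,y)=\min_z\ Q(x,z)+Q(y,z).
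\]
We use three properties of this operation.
\begin{itemize}
\item[(S1)] The new sum is at least $Q(x_a,x_b)/3$, because $(x_a,x_b)=(x_a,z)-(y,z)+(y,x_b)$.
\item[(S2)] At $y=x_a$, the new sum is at most $3Q(x_a,x_b)$.
\item[(S3)] The diagonal blocks at $a$ and $b$ do not increase, and the block at $y$ is at most $2Q(\cdot,0)$. To see this, take $z=0$.
\end{itemize}

\subsection{Transport Along Tight Paths}

Consider a path of tight edges with forms $Q_i^W(w_{i-1},w_i)$, for $1\le i\le\ell$, and index its vertices by $0,\dots,\ell$. The \emph{push} of a form $u$ from vertex $\ell$ to vertex $j$ is the form
\[
w_j\ \longmapsto\ \min_{w_{j+1},\dots,w_\ell}\ \sum_{i>j}Q_i^W(w_{i-1},w_i)+u(w_\ell).
\]

\begin{lemma}[Transport]\label{lem:transport}
Let $V_\ell=u_1+\dots+u_p$ with each $u_q\ge0$, and let $D\ge1$. Suppose that for all $q$ and all $j<\ell$, the push of $u_q$ to $j$ is at most $DV_j$. Put $\beta=2pD$, and suppose $\beta\ell\le\Lambda$. Then whenever $w_0=0$,
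\[
\sum_{i=1}^\ell Q_i^W(w_{i-1},w_i)\ge\frac{\Lambda}{\beta\ell}\,V_\ell(w_\ell).
\]
\end{lemma}

\begin{proof}
Let $M_iw$ be the minimizer of $Q_i^W(w,\cdot)$, and put $f_i=w_i-M_iw_{i-1}$. By tightness, $Q_i^W(w_{i-1},w_i)\ge Q_i^W(0,f_i)\ge\Lambda V_i(f_i)$. With $P_j=M_\ell\cdots M_{j+1}$ and $P_\ell=I$, we have $w_\ell=P_jw_j+\sum_{i>j}P_if_i$.

We show $V_\ell(P_jw)\le\beta V_j(w)$ by downward induction on $j$. The case $j=\ell$ is clear. If the bound holds for all indices above $j$, then
\begin{equation}\label{eq:drift}
V_\ell(w_\ell-P_jw_j)\le\ell\beta\sum_{i>j}V_i(f_i)\le\frac{\beta\ell}{\Lambda}\sum_{i>j}Q_i^W(w_{i-1},w_i).
\end{equation}
Choose $w_{j+1},\dots,w_\ell$ to attain the push of $u_q$. Since $u_q\le V_\ell$ and $\beta\ell\le\Lambda$,
\[
u_q(P_jw_j)\le2u_q(w_\ell)+2\sum_{i>j}Q_i^W(w_{i-1},w_i)\le2DV_j(w_j).
\]
Summing over $q$ completes the induction. The lemma is~\eqref{eq:drift} with $j=0$.
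\end{proof}

\section{Eliminating Vertices of a Small System}\label{sec:small}

\begin{definition}[Elimination]
Let $B$ be a form on a disjoint union $T\cup F$. An \emph{elimination} of $F$ is a form
\[
\widetilde B(x)=S(x_T)+\min\{\norm\xi^2: x_F=Ex_T+\Phi\xi\}.
\]
Here $\Phi$ has full row rank, the map $(x_T,\xi)\mapsto Ex_T+\Phi\xi$ is given by a linear circuit, and the \emph{remainder} $S$ is a sum of admissible terms. The \emph{cost} is the number of terms plus the size of the circuit. The elimination has \emph{loss} $\Gamma$ if $\widetilde B\lesssim B\lesssim\Gamma\widetilde B$.
\end{definition}

Eliminations can be combined in three ways. We can add eliminations of two systems if neither involves the vertices eliminated by the other. We can replace the remainder by an elimination of some of its vertices, which composes the circuits. We can minimize over some eliminated vertices, which discards outputs of the circuit. In each case the result is an elimination, and the costs at most add.

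\begin{lemma}\label{lem:small}
Fix $\eta>0$. Let $B$ be a small system with $m$ terms, and let $F$ be a set of vertices with $B_{\{a\}}\gtrsim I$ for all $a\in F$. In time polynomial in $m$ and $\log N$, we can compute an elimination of $F$ with loss $N^\eta$ and cost $\Ot(m)$.
\end{lemma}

Put $U_a=B_{\{a\}}$. We prove the lemma, for all $\eta$, under the added assumption that $F$ has rank at most $r$ relative to these forms. The proof is by induction on $r$, and the case $r=d$ is the lemma.

\subsection{Rank Zero}

Here $B(0,x_F)\le2\sum_{a\in F}H_a(x_a)\lesssim\sum_{a\in F}U_a(x_a)\lesssim B(x)$. It follows that $B(x_T,0)\lesssim B(x)$. Since also $B(x)\le2B(x_T,0)+2B(0,x_F)$, the form $B(x_T,0)+\sum_{a\in F}U_a(x_a)$ is an elimination with loss $1$.

\subsection{The Inductive Step}

Let $r\ge1$ and $\Lambda=N^{\eta/2}$. Choose a constant $J$ with $\Lambda^J\ge N^{dC+1}$, and put $\eta'=\eta/(2J)$. Write $B^\downarrow$ for $B$ with its inner edges divided by $\Lambda$. We use a second induction. Its statement involves $B^\downarrow$ so that the factor $\Lambda$ is paid only once.

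\begin{claim}\label{clm:depth}
Let $0\le j\le J$, and suppose in addition that $\det U_a\gtrsim\Lambda^j$ for all $a\in F$. Then we can compute an elimination of cost $\Ot(m)$ with $\widetilde B\lesssim B$ and $B^\downarrow\lesssim N^{(J-j)\eta'}\widetilde B$.
\end{claim}

The case $j=0$ gives loss $\Lambda N^{J\eta'}=N^\eta$, as required.

\begin{proof}
We use downward induction on $j$. If $j=J$, then $F$ is empty for large $N$, because $U_a\lesssim N^CI$. Let $j<J$, and put $\Gamma=N^{(J-j-1)\eta'}$.

\medskip\noindent\textbf{Step 1: subdivide the loose edges.}
Define tightness using $V_a=U_a|_{W_a}$. Divide each loose inner edge by $\Lambda$ and subdivide it. Add the term $U_a$ at each $a\in F$ and at each clone of $a$. Call the result $B'$; its inner edges are the tight edges of $B$. By (S1) and (S2), with minima taken over the clones,
\begin{equation}\label{eq:subdiv}
\min B'\lesssim B,\qquad B^\downarrow\lesssim\min B'^{\downarrow}.
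\end{equation}
By (S3), $F$ still has rank at most $r$. Consider a clone of $a$ made with weak vector $v$. Its diagonal block is at most $2Q(\cdot,0)/\Lambda+U_a$, which is $\lesssim U_a$ on $Z_a+\R v$. So the clones have rank at most $r-1$.

\medskip\noindent\textbf{Step 2: ground one vertex of each component.}
Let $X\subseteq F$ be a connected component of the tight edges. Let $B^X$ be the sum of the terms of $B'$ that meet $X$, and let $Y$ be the set of its other vertices. Each term of $B'$ belongs to at most one $B^X$. Choose $\rho\in X$, and let $B^0$ be $B^X$ with $\rho$ grounded.

Fix $a\in X\setminus\{\rho\}$ and a tight path from $\rho$ to $a$. Let $b$ be a vertex of the path and $w\in W_b$. Take the vector $x$ that minimizes $B$ subject to $x_b=w$, so that $B(x)=V_b(w)$. By~\eqref{eq:project}, its components in the spaces $W_i$ show that the push of $V_a$ to $b$ is $\lesssim V_b$. So Lemma~\ref{lem:transport} applies with $p=1$ and small $D$. Together with~\eqref{eq:project}, it gives $B^0(x)\gtrsim\Lambda V_a(w_a)$ for all $x$. Also $B^0(x)\ge U_a(x_a)$. As $r\ge1$, we conclude that $\det B^0_{\{a\}}\gtrsim\Lambda\det U_a\gtrsim\Lambda^{j+1}$.

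Since $B^0_{\{a\}}\ge U_a$, the other assumptions also hold for $B^0$ and $X\setminus\{\rho\}$. By the case $j+1$, we obtain an elimination $\widetilde B^0$ of this set with $\widetilde B^0\lesssim B^0$ and $(B^0)^\downarrow\lesssim\Gamma\widetilde B^0$. Call its remainder $S^0$.

\medskip\noindent\textbf{Step 3: restore the grounded vertex.}
Let $g(x_\rho)$ be the minimizer of $B^X$ with the given value at $\rho$. This linear map has $O(|X|+|Y|)$ coefficients, and
\[
B^X(x)=B^X_{\{\rho\}}(x_\rho)+B^0(x-g(x_\rho)).
\]
Define $\widehat B(x)=B^X_{\{\rho\}}(x_\rho)+\widetilde B^0(x-g(x_\rho))$. Then $\widehat B\lesssim B^X$, and
\[
(B^X)^\downarrow(x)\le2B^X(g(x_\rho))+2(B^0)^\downarrow(x-g(x_\rho))\lesssim\Gamma\widehat B(x).
\]
The part of $\widehat B$ not represented by a circuit is
\[
S^1(x_\rho,x_Y)=B^X_{\{\rho\}}(x_\rho)+S^0(x_Y-g(x_\rho)_Y).
\]
Complete the square to write $S^1=S^2(x_Y)+S^1(x_\rho-E'x_Y,0)$. The matrix $E'$ has $O(|Y|)$ entries. So $\widehat B$ has the shape of an elimination of $X$, except that $S^2$ is not a sum of admissible terms.

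\medskip\noindent\textbf{Step 4: repair the remainder.}
Each summand of $S^1$ involves $\rho$ and at most two other vertices. By Lemma~\ref{lem:star}, $S^2$ is $\lesssim$ a sum of a small number of forms, each $\le2S^2\lesssim B^X$ and each depending on a set $Y'\subseteq Y$ of size $O(1)$. Such a form is $\lesssim B^X_{Y'}$. Lemma~\ref{lem:pairs} therefore gives
\[
S^2\ \lesssim\ S^3:=\sum_{Y''\subseteq Y,\ |Y''|\le2}B^X_{Y''}\ \lesssim\ B^X.
\]
Thin $S^3$ to $O(|Y|\log N)$ terms by Lemma~\ref{lem:thin}, and put the result in place of $S^2$. We now have an elimination $\widetilde B^X$ of $X$ with $\widetilde B^X\lesssim B^X$ and $(B^X)^\downarrow\lesssim\Gamma\widetilde B^X$.

\medskip\noindent\textbf{Step 5: eliminate the clones.}
Add the eliminations $\widetilde B^X$ and the terms of $B'$ that miss $F$. The remainder is a small system on $T$ and the clones, and it is $\lesssim B'$. So the diagonal block of each clone has grown by at most a small factor. Each clone still carries its term $U_a\gtrsim I$, so the Schur complement of the remainder on that clone is at least $U_a$. Thus the clones have rank at most $r-1$ in the remainder.

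Eliminate them with loss $N^{\eta'}$ by the induction on $r$, and then minimize over them. By~\eqref{eq:subdiv}, the result satisfies $\widetilde B\lesssim B$ and $B^\downarrow\lesssim\Gamma N^{\eta'}\widetilde B$.

The systems $B^X$ have $O(m)$ terms in total, and the remainder in Step 5 has $O(m\log N)$ terms. The recursion has bounded depth. So the cost is $\Ot(m)$ and the time is polynomial.
\end{proof}

This completes the proof of Lemma~\ref{lem:small}.

\section{Preconditioning a Large System}\label{sec:large}

Put $\eta=1/(3d)$ and $\Lambda=N^\eta$.

\begin{definition}[Stage]
A \emph{stage} is a sum $B$ of $\Ot(N)$ admissible terms that includes $\norm{x_a}^2$ for every vertex $a$. Its vertices are divided into $\Ot(N/k)$ \emph{coarse} ones and a set $F$ of \emph{fine} ones. An \emph{anchor} of $a\in F$ is a term whose only fine vertex is $a$. Let $U_a\ge I$ be the sum of the anchors of $a$ with the coarse vertices grounded. The stage has \emph{rank $r$} if $F$ has rank at most $r$ relative to these forms.
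\end{definition}

Consider a stage of rank $r\ge1$. First make coarse the $\Ot(N/k)$ vertices that lie in more than $k$ terms. This only increases the forms $U_a$, so the rank is preserved. Now fix $U_a$, $W_a$ and the forms $Q^W$. They are not updated when further vertices become coarse.

\subsection{Breaking Up the Tight Components}

\begin{lemma}\label{lem:anchor}
In time $N^{1+o(1)}$ we can make $\Ot(N/k)$ further vertices coarse, and compute the following for each remaining fine vertex $a$: a form $V_a>0$ on $W_a$, and a set $\mathcal A_a$ of $O(\log N)$ admissible terms whose only fine vertex is $a$. They have these properties.
\begin{enumerate}
\item Every component of the tight edges between fine vertices has fewer than $k$ vertices.
\item The sum of all terms in all the sets $\mathcal A_a$ is $\lesssim B$.
\item With the coarse vertices grounded, the sum $\widehat U_a$ of $\mathcal A_a$ satisfies $\widehat U_a(x_a)\gtrsim U_a(x_a)+V_a(w_a)/\Lambda$.
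\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1: build the forms $V_a$.}
Each fine vertex keeps a list of forms on $W_a$, which we call \emph{entries}, and $V_a$ is their sum. Initially the only entry is $U_a|_{W_a}$. While the tight edges between fine vertices contain a tree on $k$ vertices, do the following.
\begin{itemize}
\item Suppose that for some $a,b$ in the tree and some entry $u$ at $b$, the push of $u$ to $a$ along the tree is not at most $V_a$. Append this push to the list of $a$, and call $u$ its \emph{parent}.
\item Otherwise make one vertex $\rho$ of the tree coarse. For every other vertex $a$ of the tree, consider the sum of the forms $Q^W$ on the path from $\rho$ to $a$, with $w_\rho=0$. Append its Schur complement on $a$ to the list of $a$.
\end{itemize}

We claim that every appended entry at least doubles $\det V_a$, and that lists have length $O(\log N)$. Every entry is $\lesssim N^CI$, as we see by setting the other variables on its path to zero. Also $V_a\ge I$. So the doubling implies the bound on lengths. In the first case, the doubling is immediate. In the second, the lists so far have length $O(\log N)$, so Lemma~\ref{lem:transport} applies with $D=1$ and shows that the new entry is at least $V_a$.

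Thus there are $\Ot(N)$ entries in total. The second case creates $k-1$ of them, so it occurs $\Ot(N/k)$ times. On termination, property 1 holds. To find the trees, search from each fine vertex in turn, and move on once its component has fewer than $k$ vertices. Tight edges only disappear, so there are $\Ot(N)$ searches. Each search and update takes time polynomial in $k$ and $\log N$.

\medskip\noindent\textbf{Step 2: make the entries local.}
Each entry at $a$ comes from a walk ending at $a$. For an initial entry the walk is trivial. For an entry from the second case it is the path from $\rho$. For a push it is the walk of the parent followed by the tree path. The entry is the minimum of the sum of the forms $Q^W$ along the walk, with a separate variable for each visit. The first variable either pays its initial entry or is fixed to zero.

The \emph{trace} of an entry at a fine vertex is the longest final segment of its walk that contains only fine vertices. The parent relation is a forest on the entries. By removing at most a $1/k$ fraction of its nodes, we can split it into components of fewer than $k$ nodes: repeatedly remove a deepest node with at least $k$ nodes in its remaining subtree, and set that subtree aside. Make coarse the vertices that hold removed entries. Now every trace has at most $k^2$ visits.

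Next make coarse every vertex that lies on more than $k^3$ traces. There are $\Ot(Nk^2/k^3)=\Ot(N/k)$ of these, and traces only become shorter.

For fine $a$, let $B^a$ be the sum of the terms of $B$ that meet the trace of some entry at $a$. Include also $\norm{x_b}^2$ for each other fine vertex $b$ occurring in those terms. Fine vertices lie in at most $k$ terms, so $B^a$ is a small system. Each term of $B$ belongs to at most $2k^4$ of these systems, so
\begin{equation}\label{eq:congestion}
\textstyle\sum_aB^a\lesssim B.
\end{equation}

Let $x$ vanish on the coarse vertices. In the minimum that defines an entry at $a$, give each visit on the trace the component $w_b$ of the corresponding $x_b$. Give all earlier visits the value zero. The system $B^a$ contains the edges of the trace, the edge entering it, and the terms that make up $U_b$ for each $b$ on it. By~\eqref{eq:project}, the entry evaluated at $w_a$ is $\lesssim B^a(x)$. Summing over the entries gives
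\begin{equation}\label{eq:entry}
V_a(w_a)\lesssim B^a(x).
\end{equation}

\medskip\noindent\textbf{Step 3: turn the entries into admissible terms.}
By Lemma~\ref{lem:small}, eliminate all fine vertices other than $a$ from $B^a$, with loss $\Lambda$. The remainder $S^a$ is $\lesssim B^a$. By~\eqref{eq:entry}, it is $\gtrsim V_a(w_a)/\Lambda$ when the coarse vertices are grounded.

Take the terms of $S^a$ that contain $a$, together with the anchors of $a$ in $B$. Apply Lemma~\ref{lem:thin} to their grounded versions, and let $\mathcal A_a$ consist of the terms whose grounded versions are selected. Property 3 follows, and property 2 follows from~\eqref{eq:congestion}.
\end{proof}

\subsection{Lowering the Rank}

\begin{lemma}\label{lem:round}
Given a stage $B$ of rank $r\ge1$, in time $N^{1+o(1)}$ we can compute a stage $B^+$ of rank $r-1$ and a circuit of size $\Ot(N)$ for a surjective linear map $R$, such that
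\[
\widetilde B(x)=\min\{B^+(u)+\norm\xi^2: x=R(u,\xi)\}
\]
satisfies $\widetilde B\lesssim B\lesssim\Lambda^3\widetilde B$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:anchor}. Divide each loose edge between fine vertices by $\Lambda^2$ and subdivide it. Give each clone $y$ of $a$ the term $\norm y^2$ and a copy of $\mathcal A_a$, with $y$ in place of $x_a$. Call the result $B'$. It has $\Ot(N)$ terms.

Each fine vertex has at most $k$ clones. By (S1), (S2) and property 2, with minima taken over the clones,
\[
\min B'\lesssim B\lesssim\Lambda^2\min B'.
\]
Consider a clone of $a$ made from the edge $Q$ with weak vector $v$. By (S3), its diagonal block is at most $2Q(\cdot,0)/\Lambda^2+\widehat U_a+I$. For $z\in Z_a$ and $t\in\R$, property 3 gives
\[
Q(z+tv,0)/\Lambda^2\lesssim U_a(z)+V_a(tv)/\Lambda\lesssim\widehat U_a(z+tv).
\]
So the block is $\lesssim\widehat U_a$ on $Z_a+\R v$, which has codimension $r-1$.

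Let $X$ be a component of the tight edges. The terms of $B'$ that meet $X$ form a small system, and they meet no other component. Eliminate $X$ from this system by Lemma~\ref{lem:small}, with loss $\Lambda$. Do so for every $X$. The total cost is $\Ot(N)$.

Let $B^+$ be the sum of the remainders and the untouched terms. Its fine vertices are the clones. They keep their anchors, and $B^+\lesssim B'$, so $B^+$ has rank $r-1$. The map $R$ copies the coarse variables and computes the old fine variables with the elimination circuits.
\end{proof}

\subsection{Putting it All Together}

\begin{proof}[Proof of Lemma~\ref{lem:precond}]
To each term of $L$ add $N^{-1}\norm{x_a}^2$ for each of its vertices. This changes $L$ by at most $I\le L$. It turns each term into an $\F$-system of constant size with eigenvalues in $[N^{-1},2N^C]$. Replace that system by the sum of its Schur complements on one or two vertices. Then add $\norm{x_a}^2$ for every vertex. By Lemma~\ref{lem:pairs}, we obtain a stage of rank $d$, with no coarse vertices, that is within a small factor of $L$.

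Apply Lemma~\ref{lem:round} $d$ times and compose the circuits. Since $\Lambda^{3d}=N$, we get a stage $B$ of rank $0$ and a map $R_0$ such that
\[
\widetilde L(x)=\min\{B(u)+\norm\xi^2:x=R_0(u,\xi)\}
\qquad\text{satisfies}\qquad
\widetilde L\lesssim L\lesssim N\widetilde L .
\]

Let $u_c$ be the vector of coarse variables. For fine $a$, let $E_au_c$ be the value of $u_a$ that minimizes the sum of its anchors. The number of nonzeros of $E_a$ is linear in the number of these anchors. Choose $\Phi_a$ with $\Phi_a\Phi_a^\top=U_a^{-1}$, and substitute $u_a=E_au_c+\Phi_a\zeta_a$ into $R_0$. This gives a surjective map $R(u_c,\zeta,\xi)$ with a circuit of size $\Ot(N)$.

The anchors of $a$ contribute at least $\norm{\zeta_a}^2$ to $B$, and $B$ contains the terms $\norm{u_c}^2$. Hence $\norm{u_c}^2+\norm\zeta^2\le B(u)$, which gives $(RR^\top)^{-1}\le\widetilde L\lesssim L$. So all eigenvalues of $RR^\top L$ are at least $N^{-o(1)}$.

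If $u_c=0$, then rank $0$ gives $B(u)\le2\sum_{a\in F}H_a(u_a)\lesssim\norm\zeta^2$. Therefore
\[
L(R(0,\zeta,\xi))\lesssim N(\norm\zeta^2+\norm\xi^2).
\]
The subspace $u_c=0$ has codimension $\Ot(N/k)$. By the Courant--Fischer theorem, all but $\Ot(N/k)$ eigenvalues of $R^\top LR$ are at most $N^{1+o(1)}$. Its nonzero eigenvalues are those of $RR^\top L$.
\end{proof}

\section{Limits of the Dichotomy}\label{sec:limits}

Both examples use the shear $S_t=I+te_1e_d^\top$ and the star
\begin{equation}\label{eq:shear}
\norm{x_a-x_m}^2+\norm{x_b-S_tx_m}^2+\norm{x_c-S_{-t}x_m}^2,
\end{equation}
with $x_a=e_1$. Let $u$ and $v$ be the first and last coordinates of $x_m$. If $b$ and $c$ are grounded, the value is at least $(1-u)^2+(u+tv)^2+(u-tv)^2\ge2/3$. If only one is grounded, one of the choices $x_m=e_1\pm e_d/t$ gives value $2/t^2$. So after adding a polynomially small multiple of $\norm x^2$, the gain is $\Omega(t^2)$.

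\subsection{Families of Intermediate Complexity}

\begin{proof}[Proof of Theorem~\ref{thm:mid}]
Constants in this proof may depend on $d$, except for $c_1$. A product of $\ell$ of the matrices $I\pm e_ie_{i+1}^\top$ has norm $O(\ell^{d-1})$.

\medskip\noindent\textbf{Tameness.}
Let $G$ be a $\Ud$-system of size $g$, and view the terms $w\norm{x_i}^2$ as edges to vertex $0$. Every vertex is connected to $0$, since otherwise the constant $e_1$ on its component would be in the kernel. Fix $a,b,c$ and $e$. Let $w_*$ be the largest number such that a path with all weights at least $w_*$ joins $a$ to $\{0,b,c\}$. By symmetry, assume the path ends at $0$ or $b$. Let $X$ be the set of vertices reachable from $a$ through edges of weight greater than $w_*$. It contains none of $0,b,c$.

Let $x$ be a vector that attains $\min_zQ(e,0,z)$. Each $i\in X$ is joined to $0$ or $b$ by a path with all weights at least $w_*$. The bound on products then gives $w_*\norm{x_i}^2\le g^{O(1)}G(x)$.

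Now set $x$ to zero outside $X$. Terms inside $X$ are unchanged, and edges leaving $X$ have weight at most $w_*$. So $Q_\wedge(e)\le g^{O(1)}G(x)\le g^{O(1)}Q_\vee(e)$. The gain is polynomial in the size, and $\Ud$ is tame.

\medskip\noindent\textbf{Hardness.}
For $2\le j<d$, the commutator of $I+\alpha e_1e_j^\top$ and $I+\beta e_je_{j+1}^\top$ is $I+\alpha\beta e_1e_{j+1}^\top$. Hence, for an integer $q$ and $t=q^{d-1}$, each of $S_{\pm t}$ is a product of $O(q)$ generators and their inverses.

Realize each sheared edge of~\eqref{eq:shear} by a path that spells this product, followed by one identity edge of weight $1$. An inverse is realized by reversing an edge. Give the other edges of the path a large weight $q^{O(1)}$. By the bound on products, minimizing over the interior of the path gives a form within a factor $2$ of the sheared edge.

After adding $q^{-O(1)}\norm x^2$, we have an explicit $\Ud$-system of size $O(q)$ and condition number $q^{O(1)}$, in which $e_1$ witnesses gain $\Omega(q^{2d-2})$. Its graph is a tree, so $Q_\wedge$ and $Q_\vee$ can be computed in linear time. Lemma~\ref{lem:reduce} applies with $q=O(s^{c_0(2C+1)/(2d-2)})$. This is $O(s^{c_1C/d})$ for $c_1=3c_0$, and the stated running time follows.
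\end{proof}

\subsection{Why Not All Sizes?}\label{sec:sizes}

Let $d=2$. Choose $t_j\to\infty$ with $\log t_{j+1}/\log t_j\to\infty$. Let $\F$ consist of the types $\norm{S_t(x-x')}^2$ for $t\in\{0,\pm t_1,\pm t_2,\dots\}$. This family realizes~\eqref{eq:shear} with three edges, after an invertible change of the variables at $b$ and $c$. So it is wild.

Choose $N_j$ with $\log t_j=o(\log N_j)$ and $\log N_j=o(\log t_{j+1})$. Consider an $\F$-system $L$ of size $N=N_j^{\Theta(1)}$, scaled so that $I\le L\le N^{O(1)}I$. Write $x_a=(u_a,v_a)$.

An edge of weight $w$ with $|t|\le t_j$ is within a factor $N^{o(1)}$ of $w\norm{x_a-x_b}^2$. A nonzero edge with $|t|\ge t_{j+1}$ has $wt^2\le N^{O(1)}$, so $w=N^{-\omega(1)}$. Such an edge is within a factor $2$ of $w(t^2+1)(v_a-v_b)^2$, up to an additive error $N^{-\omega(1)}I$. So $L$ is within a factor $N^{o(1)}$ of a direct sum of two diagonally dominant matrices. By~\cite{ST14}, it can be solved in time $N^{1+o(1)}\log(2/\eps)$.

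If part 2 of Theorem~\ref{thm:main} held for this family at all sizes, then general sparse systems could be solved in almost-linear time at infinitely many sizes. This would contradict Hypothesis~\ref{hyp}. The example is an infinite family. We have not settled whether every finite wild family is complete at all sizes.

\begin{thebibliography}{KLPSS16}

\bibitem[AL86]{AL86}
O.~Axelsson and G.~Lindskog. On the rate of convergence of the preconditioned conjugate gradient method. \emph{Numer. Math.} 48:499--523, 1986.

\bibitem[Aug26]{Aug26}
Y.~Augenstein. Maxwell's equations are universal for sparse linear algebra. arXiv:2610.38913, 2026.

\bibitem[BP75]{BP75}
K.~A. Baker and A.~F. Pixley. Polynomial interpolation and the Chinese remainder theorem for algebraic systems. \emph{Math. Z.} 143:165--174, 1975.

\bibitem[Bul17]{Bul17}
A.~Bulatov. A dichotomy theorem for nonuniform CSPs. \emph{FOCS}, 2017.

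\bibitem[BV21]{BV21}
M.~Bafna and N.~Vyas. Optimal fine-grained hardness of approximation of linear equations. \emph{ICALP}, 2021.

\bibitem[DKPZ22]{DKPZ22}
M.~Ding, R.~Kyng, M.~Probst Gutenberg, and P.~Zhang. Hardness results for Laplacians of simplicial complexes via sparse-linear equation complete gadgets. \emph{ICALP}, 2022. arXiv:2202.05011.

\bibitem[DS08]{DS08}
S.~I. Daitch and D.~A. Spielman. Faster approximate lossy generalized flow via interior point algorithms. \emph{STOC}, 2008.

\bibitem[GMO11]{GMO11}
F.~Guevara Vasquez, G.~W. Milton, and D.~Onofrei. Complete characterization and synthesis of the response function of elastodynamic networks. \emph{J. Elasticity} 102, 2011. arXiv:0911.1501.

\bibitem[Kel26]{Kel26}
J.~A. Kelner. Solving linear systems in $\widetilde O(mn\log\frac{\kappa}{\epsilon})$ bit operations. arXiv:2609.38101, 2026.

\bibitem[KLPSS16]{KLPSS16}
R.~Kyng, Y.~T. Lee, R.~Peng, S.~Sachdeva, and D.~A. Spielman. Sparsified Cholesky and multigrid solvers for connection Laplacians. \emph{STOC}, 2016.

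\bibitem[KWZ20]{KWZ20}
R.~Kyng, D.~Wang, and P.~Zhang. Packing LPs are hard to solve accurately, assuming linear equations are hard. \emph{SODA}, 2020.

\bibitem[KZ17]{KZ17}
R.~Kyng and P.~Zhang. Hardness results for structured linear systems. \emph{FOCS}, 2017. arXiv:1705.02944.

\bibitem[Mad10]{Mad10}
A.~Madry. Fast approximation algorithms for cut-based problems in undirected graphs. \emph{FOCS}, 2010.

\bibitem[PV21]{PV21}
R.~Peng and S.~Vempala. Solving sparse linear systems faster than matrix multiplication. \emph{SODA}, 2021.

\bibitem[ST14]{ST14}
D.~A. Spielman and S.-H. Teng. Nearly linear time algorithms for preconditioning and solving symmetric, diagonally dominant linear systems. \emph{SIAM J. Matrix Anal. Appl.} 35(3):835--885, 2014.

\bibitem[SW09]{SW09}
D.~A. Spielman and J.~Woo. A note on preconditioning by low-stretch spanning trees. arXiv:0903.2816, 2009.

\bibitem[Zhu17]{Zhu17}
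D.~Zhuk. A proof of CSP dichotomy conjecture. \emph{FOCS}, 2017.

\end{thebibliography}

\end{document}
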